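\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,esint}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{openproblem}{Open Problem}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\title[Dirichlet data of Sobolev maps into manifolds]{Traces and Dirichlet data
of $W^{s,p}$ maps into an arbitrary compact manifold}
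\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary compact manifold $N\subset\R^\nu$, $1\le p<\infty$ and
$s>1/p$, we characterize the boundary values of maps in $W^{s,p}(M;N)$.
The nonlinear part of the condition depends only on the product $sp$.
In particular, for $s\ge1$, a map in the linear trace space has a $W^{s,p}$
extension into $N$ if and only if it has a $W^{1,sp}$ extension into $N$.
We also determine which normal derivatives can be prescribed, and thereby
answer a question of Mironescu and Van Schaftingen. The proofs combine an
averaged projection of the domain into a skeleton with a pointwise estimate
for a radius of mollification that keeps a given map close to $N$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the boundary conditions that can be imposed on a Sobolev
map whose values are constrained to a manifold. Let $N\subset\R^\nu$ be a
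compact connected smooth manifold of positive dimension, without boundary.
The domain $M$ has dimension $m\ge2$. It is either a compact connected
Riemannian manifold with boundary $\Gamma\ne\emptyset$, or the cylinder
$\overline B{}^{m-1}\times[0,1]$ with base
$\Gamma=\overline B{}^{m-1}\times\{0\}$. After scaling the metric, we identify
a neighborhood of $\Gamma$ with $\Gamma\times[0,1]$ by normal coordinates
$(y,t)$. For $1\le p<\infty$ and $s>1/p$, let
\[
W^{s,p}(M;N)=\bigl\{U\in W^{s,p}(M;\R^\nu): U\in N\ \text{a.e.}\bigr\}.
\]
If $s=\floor{s}+\sigma$ with $0<\sigma<1$, the $W^{s,p}$ norm is computed in
charts as the sum of the $W^{\floor{s},p}$ norm and of
\[
\biggl(\iint\frac{\abs{D^{\floor{s}}U(x)-D^{\floor{s}}U(x')}^p}
{\abs{x-x'}^{m+\sigma p}}\dif x\dif x'\biggr)^{1/p}.
\]
The trace operator maps $W^{s,p}(M;\R^\nu)$ onto the Besov space
$B^{s-1/p}_{p,p}(\Gamma;\R^\nu)$, which equals $W^{s-1/p,p}(\Gamma;\R^\nu)$
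when $s-1/p\notin\N$.

\medskip

Our first question concerns the \emph{range of the trace}: given
$u\in B^{s-1/p}_{p,p}(\Gamma;N)$, when does there exist $U\in W^{s,p}(M;N)$
with $\tr U=u$?

One may try to extend $u$ by convolution and to project the result onto $N$.
This works near $\Gamma$ if $sp\ge m$. If $sp<m$, the topology of $N$
intervenes. For $s=1$, the basic facts are due to Hardt and Lin \cite{HL} and
to Bethuel and Demengel \cite{BD}; see also \cite[Section~1]{MVS}.

\begin{theorem}\label{thmKnown}
Let $M$ be the cylinder and let $p>1$. If $p\ge m$, or if $N$ is
$\floor{p-1}$ connected, then every map in $W^{1-1/p,p}(\Gamma;N)$ is the trace
of a map in $W^{1,p}(M;N)$. If $2\le p<m$ and if the smooth map
$f:\mathbb S^{\floor{p}-1}\to N$ is not homotopic to a constant, then
$y\mapsto f(y'/\abs{y'})$, where $y'=(y_1,\dots,y_{\floor{p}})$, is not such a
trace.
\end{theorem}

There are also analytical obstructions \cite{BD,Bethuel,MVS}. If $2\le p<m$
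and one of the groups $\pi_1(N),\dots,\pi_{\floor{p-1}}(N)$ is infinite, then
even a strong limit of smooth maps may fail to be a trace. Van Schaftingen
\cite{VS} has determined when the trace is onto for $s=1$, and has described
its range in the absence of analytical obstructions. For general targets,
still with $s=1$, the traces have been characterized by Isobe \cite{Isobe}
through penalized energies, and by Mazowiecka and Van Schaftingen \cite{MazVS}
through Sobolev extensions on generic skeletons.

For $s\ne1$, the literature covers special targets. Brezis and Mironescu
\cite[Chapter~11]{BMbook} study the circle by means of liftings. Detaille
\cite{Detaille} extends all boundary maps when $s\ge1$, $s-1/p\notin\N$ and $N$
is $\floor{sp-1}$ connected, and he shows that the method of singular
projection can fail for $s<1$. These methods leave open the following problem,
which for $s=1$ is \cite[Open problem~3]{MVS}.

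\begin{openproblem}\label{OP1}
Characterize the traces of maps in $W^{s,p}(M;N)$, with no assumption on the
topology of $N$.
\end{openproblem}

We give one criterion for all $s$ and $p$. Fix $\delta>0$ so small that the
nearest point projection $\Pi$ onto $N$ is smooth in a neighborhood of
$N+\overline B{}^\nu_{20\delta}$. For $q>1$ and Borel maps $W:M\to\R^\nu$ and
$u:\Gamma\to N$, set
\[
\cG_q(W,u)=
\iint\limits_{\substack{(x,x')\in M\times M\\ \abs{W(x)-W(x')}>\delta}}
\frac{\dif x\dif x'}{\dist(x,x')^{m+q}}
+\iint\limits_{\substack{(y,t)\in\Gamma\times(0,1)\\ \abs{W(y,t)-u(y)}>\delta}}
\frac{\dif y\dif t}{t^{q}},
\]
and let
\[
\cG_q(u)=\inf\bigl\{\cG_q(W,u): W:M\to N\text{ is a Borel map}\bigr\}.
\]
The first integral is the gap potential of Bourgain, Brezis and Nguyen
\cite{BBN,BN}. It does not see oscillations smaller than $\delta$, so that $W$
need not have any Sobolev regularity. For instance, $W$ may take finitely many
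values.

\begin{theorem}\label{thmTrace}
Let $sp>1$ and $u\in B^{s-1/p}_{p,p}(\Gamma;N)$. Then $u$ is the trace of a map
in $W^{s,p}(M;N)$ if and only if $\cG_{sp}(u)<\infty$. Moreover, the quantities
\[
1+\inf\bigl\{\norm{U}_{W^{s,p}}^p: U\in W^{s,p}(M;N),\ \tr U=u\bigr\}
\quad\text{and}\quad
1+\norm{u}_{B^{s-1/p}_{p,p}}^p+\cG_{sp}(u)
\]
are comparable, with constants independent of $u$.
\end{theorem}

Like the criteria of \cite{Isobe,MazVS}, this one involves a minimization. It
involves no derivatives, however, and it appears to be new for $s=1$ as well.
Since it depends only on $sp$, it allows one to change the order of an
extension.

\begin{theorem}\label{thmOrder}
Let $sp=s'p'>1$, with $1\le p,p'<\infty$. If $u\in B^{s-1/p}_{p,p}(\Gamma;N)$
has an extension in $W^{s',p'}(M;N)$, then it has one in $W^{s,p}(M;N)$. In
particular, for every $s\ge1$,
\[
\tr W^{s,p}(M;N)=B^{s-1/p}_{p,p}(\Gamma;N)\cap\tr W^{1,sp}(M;N).
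\]
\end{theorem}

The first order descriptions of \cite{Isobe,MazVS,VS} thus carry over to every
order $s\ge1$.

The strategy comes from the work of Bousquet, Ponce and Van Schaftingen
\cite{BPVS} on the density of smooth maps, which builds on that of Haj\l asz
\cite{Hajlasz}. They collapse the target onto an $\ell$ dimensional skeleton
outside a set of measure $\varepsilon^{\ell+1}$, at the price of derivatives of
size $1/\varepsilon$. They then average a pointwise estimate over translations,
in the manner of Federer and Fleming \cite{FF}, and the price is acceptable
because $sp<\ell+1$. Their construction requires $N$ to be highly connected.
We carry it out in the domain, where no topological assumption is needed.

There are two ingredients. The \emph{geometric tool}
(Proposition~\ref{propGeometric}) pushes $M$ into a skeleton of dimension
$\floor{sp}$ whose mesh is proportional to the distance to $\Gamma$. The
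\emph{analytic tool} (Proposition~\ref{propRadius}) selects on this skeleton a
Lipschitz radius at which the averages of $W$ stay close to $N$, and bounds
this radius from below at every point. Composition with a generically
translated map goes back, in this context, to the opening technique of Brezis
and Li \cite{BL}, and mollification with a variable radius is used in
\cite{SU,BPVS2}.

\medskip

Our second question concerns the full \emph{Dirichlet data}
$(\tr U,\tr\partial_tU,\dots,\tr\partial_t^kU)$. Here $k$ is the largest
integer less than $s-1/p$, and we write $X_j=B^{s-j-1/p}_{p,p}(\Gamma;\R^\nu)$.
When $p=1$ and $s\in\N$, one more derivative has a trace, and we take instead
$k=s-1$ and $X_k=L^1(\Gamma;\R^\nu)$.

We say that $(u_0,\dots,u_k)\in X_0\times\dots\times X_k$ is \emph{compatible}
if for almost every $y\in\Gamma$ there is a $C^k$ curve $c:[0,1]\to N$ with
$c^{(j)}(0)=u_j(y)$ for $0\le j\le k$. For $k=1$, this means that $u_0\in N$
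and $u_1\in T_{u_0}N$ almost everywhere. Mironescu and Van Schaftingen
\cite[Open problem~6]{MVS} have asked the following question, in which we have
made this unavoidable tangency condition explicit.

\begin{openproblem}\label{OP2}
Let $M$ be the cylinder. For which manifolds $N$ is every compatible pair
$(u_0,u_1)$ the Dirichlet datum of a map in $W^{2,p}(M;N)$?
\end{openproblem}

We describe the attainable data for every order and every target. The normal
derivatives turn out to satisfy an integrability condition that is absent from
the linear theory.

\begin{theorem}\label{thmDirichlet}
Assume that $k\ge1$. A family $(u_0,\dots,u_k)\in X_0\times\dots\times X_k$ is
the Dirichlet datum of a map in $W^{s,p}(M;N)$ if and only if
\begin{enumerate}[$(i)$]
\item it is compatible,
\item $u_j\in L^{(sp-1)/j}(\Gamma;\R^\nu)$ for every $j\in\{1,\dots,k\}$,
\item $u_0$ is the trace of a map in $W^{1,sp}(M;N)$.
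\end{enumerate}
\end{theorem}

For example, the Dirichlet problem for extrinsic biharmonic maps has a
competitor in $W^{2,2}(M;N)$ exactly when $u_0\in W^{3/2,2}$ has an extension
in $W^{1,4}(M;N)$ and $u_1\in W^{1/2,2}\cap L^3$ is tangent to $N$ along $u_0$.
The answer to Open Problem~\ref{OP2} is the following.

\begin{theorem}\label{thmAnswer}
Let $M$ be the cylinder and let $1\le p<\infty$. Every compatible pair is the
Dirichlet datum of a map in $W^{2,p}(M;N)$ if and only if either $2p\ge m$, or
$p=1$ and $N$ is simply connected.
\end{theorem}

\section{Main tools}

From now on,
\[
q=sp>1\qquad\text{and}\qquad\ell=\floor{q}.
\]
Unless stated otherwise, constants $C$ depend only on $M$, $N$, $\delta$, $s$
and $p$. We use the convention $0^{-q}=+\infty$.

\subsection{Geometric tool}

We regard $M$ as a subset of some $\R^d$. If $M$ is a manifold with boundary,
we imbed its double smoothly in $\R^d$ and denote by $P$ the nearest point
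projection onto the double. If $M$ is the cylinder, we take $d=m$ and
\[
P(y,t)=\bigl(y/\max\{1,\abs{y}^2\},\,\min\{t,2-t\}\bigr).
\]
In both cases, $P$ is the identity on $M$ and is $\Lambda$-Lipschitz near $M$
for some $\Lambda\ge1$. The Euclidean and geodesic distances on $M$ are
comparable.

For $z\in\R^d$ and $x\in M\setminus\Gamma$, let
\[
\tau(z)=\varepsilon_0\dist(z,\Gamma)\qquad\text{and}\qquad
\sB_x=B(x,100\,\tau(x))\subset\R^d.
\]
We fix $0<\varepsilon_0\le1/(1000\Lambda)$ so small that each $\sB_x$ lies in
the above neighborhood of $M$ and is mapped by $P$ into $M$. On
$\sB_x\cup P(\sB_x)$ we have
$\frac9{10}\tau(x)\le\tau\le\frac{11}{10}\tau(x)$. By the coarea formula, for
every ball $B(w,r)\subset\sB_x$ and every Borel function $f\ge0$ on $M$,
\begin{equation}\label{eqCoarea}
\fint_{B(w,r)}f\circ P\le\frac{C}{r^m}\int_{P(B(w,r))}f\dif\cH^m.
\end{equation}

\begin{proposition}\label{propGeometric}
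There exists a set
$T\subset\bigcup_{x\in M\setminus\Gamma}\overline B(x,4\tau(x))$ such that
\begin{enumerate}[$(i)$]
\item for every $x\in M\setminus\Gamma$, the set $T\cap B(x,20\tau(x))$ is
covered by at most $C$ affine subspaces of dimension at most $\ell$.
\end{enumerate}
Moreover, for every nonnegative $f\in L^1(M)$ there exist locally Lipschitz
maps $\gamma:M\setminus\Gamma\to[0,1]$ and $\Phi:\{\gamma>0\}\to T$ such that
\begin{enumerate}[$(i)$]
\setcounter{enumi}{1}
\item $\abs{\Phi(x)-x}\le4\tau(x)$ whenever $\gamma(x)>0$,
\item $\abs{D\gamma}\le C/\tau$ and $\abs{D\Phi}\le C/\gamma$ almost everywhere,
\item $\gamma>0$ almost everywhere and $\int_M\gamma^{-q}f\le C\int_Mf$.
\end{enumerate}
\end{proposition}

This is a counterpart of \cite[Lemma~2.3]{BPVS}, with $\{\gamma=0\}$ in the
role of the dual skeleton. We use the nerve of a Whitney covering, with random
radii as in \cite{LN}.

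\begin{proof}
Take a maximal family of points $x_\alpha\in M\setminus\Gamma$ such that the
balls $B(x_\alpha,\tau_\alpha/4)$ are disjoint, where
$\tau_\alpha=\tau(x_\alpha)$. The family is countably infinite. By maximality,
every $x\in M\setminus\Gamma$ satisfies $\abs{x-x_\alpha}\le\tau_\alpha$ for
some $\alpha$. By comparison of volumes, $\sB_x$ contains at most $C$ of the
points $x_\alpha$.

We say that $x_\alpha$ is adjacent to $x\in M\setminus\Gamma$ if
$\abs{x-x_\alpha}\le3\tau_\alpha$. This implies $\abs{x-x_\alpha}\le4\tau(x)$.
Let $T$ be the union of the convex hulls of all sets of at most $\ell+1$ points
$x_\alpha$ that are adjacent to a common point. If such a hull meets
$B(x,20\tau(x))$, then its vertices lie in $\sB_x$. This gives $(i)$.

Given numbers $c_\alpha\in[2,3]$, let
\[
b_\alpha(x)=\bigl(c_\alpha-\abs{x-x_\alpha}/\tau_\alpha\bigr)^+ .
\]
Then $\max_\alpha b_\alpha\ge1$ on $M\setminus\Gamma$, and $b_\alpha(x)=0$
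unless $x_\alpha$ is adjacent to $x$. Denote by $b_*(x)$ the $(\ell+2)$-th
largest of the numbers $b_\alpha(x)$, counted with multiplicity. Define
\[
\theta_\alpha=(b_\alpha-b_*)^+,\qquad
\gamma=\min\Bigl\{1,\sum_\alpha\theta_\alpha\Bigr\},\qquad
\Phi=\frac{\sum_\alpha\theta_\alpha x_\alpha}{\sum_\alpha\theta_\alpha}.
\]
At most $\ell+1$ of the numbers $\theta_\alpha(x)$ are nonzero, and they
correspond to points adjacent to $x$. Hence $\Phi$ takes its values in $T$ and
$(ii)$ holds. The $(\ell+2)$-th largest entry of a family is a $1$-Lipschitz
function of that family for the supremum norm. Therefore
$\abs{D\theta_\alpha}\le C/\tau$. Since
\[
D\Phi=\frac{\sum_\alpha(x_\alpha-\Phi)\otimes D\theta_\alpha}
{\sum_\alpha\theta_\alpha},
\]
we obtain $(iii)$.

We now take the $c_\alpha$ independent and uniformly distributed in $[2,3]$.
Fix $x$ and $0<\varepsilon<1$. If $\gamma(x)\le\varepsilon$, then
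$\max_\alpha b_\alpha(x)-b_*(x)\le\varepsilon$, and in particular $b_*(x)>0$.
There are then $\ell+2$ points adjacent to $x$ for which the numbers
$c_\alpha-\abs{x-x_\alpha}/\tau_\alpha$ differ from each other by at most
$\varepsilon$. For a given set of $\ell+2$ indices, this event has probability
at most $(2\varepsilon)^{\ell+1}$. There are at most $C$ such sets, so
\[
\mathbb P\bigl(\gamma(x)\le\varepsilon\bigr)\le C\varepsilon^{\ell+1}.
\]
As $q<\ell+1$, the expectation of $\gamma(x)^{-q}$ is bounded uniformly in $x$.
By Tonelli's theorem, some choice of the $c_\alpha$ satisfies $(iv)$.
\end{proof}

\subsection{Analytic tool}

Below, $\cB$ will be the set of centers and radii of the balls on which the
average of $W$ is far from $N$. We look for a Lipschitz graph that avoids
$\cB$. We do not ask the graph to lie below all of $\cB$, and this is what
makes the estimate good enough when $q$ is an integer.

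\begin{proposition}\label{propRadius}
Let $T\subset\R^d$, let $\tau:T\to(0,\infty)$ be $1$-Lipschitz and let
$\cB\subset T\times(0,\infty)$. Given $0<\kappa\le1/20$, denote by $\cB^*$ the
union of the open balls of $\R^{d+1}$ with center $(y,r)\in\cB$ and radius
$\kappa r$. There exists a $1$-Lipschitz function $\rho:T\to[0,\infty)$ such
that $\rho\le\tau$ and, for every $y\in T$,
\begin{enumerate}[$(i)$]
\item $(y,\rho(y))\notin\cB$,
\item
\[
\frac1{\rho(y)^q}\le\frac1{\tau(y)^q}
+C\iint\limits_{\substack{(z,r)\in\cB^*\\ \abs{z-y}\le2\tau(y),\ r\le3\tau(y)}}
\frac{\dif z\dif r}{r^d\,(r+\abs{z-y})^{q+1}},
\]
where $C$ depends only on $d$, $q$ and $\kappa$.
\end{enumerate}
\end{proposition}

We first treat countably many obstacles. The idea is to charge every lowering
of the graph to the obstacle that causes it. It is analogous to the estimate of
Binev, Dahmen and DeVore \cite{BDD} for the completion of adaptively refined
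meshes.

\begin{lemma}\label{lemGreedy}
Let $T$ and $\tau$ be as in Proposition~\ref{propRadius}, and let $(y_i,r_i)$
be a finite or infinite sequence in $T\times(0,\infty)$. There exists a
$1$-Lipschitz function $\rho:T\to[0,\infty)$ such that $\rho\le\tau$,
$\rho(y_i)\notin(r_i/2,2r_i)$ for every $i$, and, for every $y\in T$,
\[
\frac1{\rho(y)^q}\le\frac1{\tau(y)^q}
+\frac{3q}2\sum_{i\,:\ r_i/2+\abs{y-y_i}\le\tau(y)}
\frac{r_i}{(r_i/2+\abs{y-y_i})^{q+1}}.
\]
\end{lemma}

\begin{proof}
Start from $\rho_0=\tau$. Given $\rho_n$, call the index $i$ eligible if
$r_i/2<\rho_n(y_i)<2r_i$. If no index is eligible, let $\rho_{n+1}=\rho_n$.
Otherwise, select the smallest eligible index $i$ and let
\[
\rho_{n+1}(y)=\min\bigl\{\rho_n(y),\,r_i/2+\abs{y-y_i}\bigr\}.
\]
A selected index is never eligible again. The functions $\rho_n$ are positive
and $1$-Lipschitz, and they decrease to a $1$-Lipschitz function $\rho\ge0$.

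Suppose that $r_i/2<\rho(y_i)<2r_i$ for some $i$. Then $i$ is eligible at every
sufficiently late step and is never selected. This is impossible, because each
smaller index is selected at most once.

Suppose next that $i$ is selected at step $n$ and that
$\rho_{n+1}(y)<\rho_n(y)$. Then
$\rho_{n+1}(y)=r_i/2+\abs{y-y_i}\le\tau(y)$, while
\[
\rho_n(y)\le\rho_n(y_i)+\abs{y-y_i}\le\rho_{n+1}(y)+\tfrac32r_i.
\]
By the mean value theorem,
\[
\frac1{\rho_{n+1}(y)^q}-\frac1{\rho_n(y)^q}
\le\frac{3q}2\,\frac{r_i}{(r_i/2+\abs{y-y_i})^{q+1}}.
\]
Summation over $n$ yields the estimate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propRadius}]
Among the balls defining $\cB^*$, take a maximal disjoint family $(D_i)$. It is
countable. We apply Lemma~\ref{lemGreedy} to the centers $(y_i,r_i)$.

Assume that $(y,r)\in\cB$ with $r=\rho(y)$. By maximality,
$\abs{(y,r)-(y_i,r_i)}<\kappa(r+r_i)$ for some $i$. It follows that
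$r\le2r_i$, and then
\[
\abs{\rho(y_i)-r_i}\le\abs{y_i-y}+\abs{r-r_i}<6\kappa r_i<r_i/2.
\]
This contradicts the lemma, so $(i)$ holds.

For $(z,r)\in D_i$, the numbers $r$ and $r+\abs{z-y}$ are comparable to $r_i$
and $r_i/2+\abs{y-y_i}$, respectively. Since $D_i$ has measure comparable to
$r_i^{d+1}$,
\[
\frac{r_i}{(r_i/2+\abs{y-y_i})^{q+1}}
\le C\iint_{D_i}\frac{\dif z\dif r}{r^d(r+\abs{z-y})^{q+1}}.
\]
If $r_i/2+\abs{y-y_i}\le\tau(y)$, then $\abs{z-y}\le2\tau(y)$ and
$r\le3\tau(y)$ on $D_i$. The balls $D_i$ being disjoint, we get $(ii)$.
\end{proof}

The next lemma, of a familiar type, turns bounds on classical derivatives into
a $W^{s,p}$ estimate across a singular set.

\begin{lemma}\label{lemWeighted}
Let $\Omega\subset\R^m$ be open and convex, and let $\omega:\Omega\to[0,L]$ be
$L$-Lipschitz. If $R:\Omega\to\R^\nu$ is smooth in $\{\omega>0\}$ and vanishes
elsewhere, then
\[
\norm{R}_{W^{s,p}(\Omega)}^p\le
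C\sum_{i=0}^{\floor{s}+1}\int_{\{\omega>0\}}\omega^{(i-s)p}\abs{D^iR}^p,
\]
where $C$ depends only on $m$, $s$, $p$ and $L$.
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. Let $R_i=D^iR$ in $\{\omega>0\}$ and
$R_i=0$ elsewhere. Since $\omega$ is bounded, $\norm{R_i}_{L^p}^p$ is
controlled for $i\le s$. Take a smooth function $\theta$ with $\theta=0$ on
$[0,1]$ and $\theta=1$ on $[2,\infty)$. For $i+1\le s$, the map
$\theta(\omega/\varepsilon)R_i$ is locally Lipschitz, and its derivative
differs from $\theta(\omega/\varepsilon)R_{i+1}$ by at most
$C\omega^{-1}\abs{R_i}\mathbf 1_{\{0<\omega\le2\varepsilon\}}$. This error
tends to zero in $L^p$ as $\varepsilon\to0$, because
$\omega^{-1}\le C\omega^{i-s}$. Thus $R_{i+1}$ is the weak derivative of $R_i$,
which settles the case $s\in\N$.

Let $\sigma=s-\floor{s}>0$ and $Z=R_{\floor{s}}$. We split the Gagliardo
integral of $Z$ into two parts. On the pairs such that
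$2L\abs{x-x'}\ge\max\{\omega(x),\omega(x')\}$, we use
$\abs{Z(x)-Z(x')}\le\abs{Z(x)}+\abs{Z(x')}$. Their contribution is at most
$C\int_{\{\omega>0\}}\omega^{-\sigma p}\abs{Z}^p$.

For the other pairs, write $e=x'-x$. We have $\omega>L\abs{e}$ on the segment
$[x,x']$, and
\[
\abs{Z(x)-Z(x')}^p\le\abs{e}^p\int_0^1\abs{DZ(x+\lambda e)}^p\dif\lambda.
\]
After the substitution $z=x+\lambda e$, their contribution is at most
\[
\int_{\{\omega>0\}}\abs{DZ(z)}^p
\int_{\{L\abs{e}<\omega(z)\}}\abs{e}^{(1-\sigma)p-m}\dif e\dif z
\le C\int_{\{\omega>0\}}\omega^{(1-\sigma)p}\abs{DZ}^p.\qedhere
\]
\end{proof}

We end this section with the facts that we need from the linear theory. Let
$v\in W^{s,p}(M;\R^\nu)$. For almost every $y\in\Gamma$, the map $v(y,\cdot)$
belongs to $W^{s,p}(0,1)\subset C^k([0,1])$, and its derivatives at $0$ are the
values at $y$ of the Dirichlet data of $v$. Moreover,
\begin{equation}\label{eqSlice}
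\int_\Gamma\norm{v(y,\cdot)}_{W^{s,p}(0,1)}^p\dif y\le C\norm{v}_{W^{s,p}}^p.
\end{equation}
Assume in addition that $v$ is bounded. For $0<s'<s$ and $s'p'=sp>1$, the
Gagliardo--Nirenberg inequality \cite[Theorem~1]{BM18} reads
\begin{equation}\label{eqGN}
\norm{v}_{W^{s',p'}}^{p'}\le C\norm{v}_{L^\infty}^{p'-p}\norm{v}_{W^{s,p}}^p.
\end{equation}
Fix $\overline\Pi\in C_c^\infty(\R^\nu;\R^\nu)$ that agrees with $\Pi$ on
$N+\overline B{}^\nu_{20\delta}$. The composition estimate for bounded maps
\cite[Chapter~5]{RS} gives
\begin{equation}\label{eqComposition}
\norm{\overline\Pi\circ v}_{W^{s,p}}\le C\bigl(1+\norm{v}_{W^{s,p}}\bigr),
\end{equation}
where $C$ also depends on a bound for $\norm{v}_{L^\infty}$.

Finally, take $\varphi\in C_c^\infty(\R^{m-1})$ such that $\int Q\varphi=Q(0)$
for every polynomial $Q$ of degree at most $s$. Take also
$\zeta\in C_c^\infty([0,1))$ equal to $1$ near $0$. With
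$\varphi_t=t^{1-m}\varphi(\cdot/t)$, define
\[
E_jf(y,t)=\zeta(t)\frac{t^j}{j!}(\varphi_t*f)(y).
\]
These are the classical extension operators (see for instance \cite{MR}). We
recall why they are bounded for all the exponents considered here.

\begin{lemma}\label{lemLinear}
For $0\le j<s-1/p$, the operator $E_j$ is bounded from
$B^{s-j-1/p}_{p,p}(\R^{m-1})$ to $W^{s,p}(\R^{m-1}\times(0,1))$. For
$0\le i\le k$, the trace of $\partial_t^iE_jf$ is $f$ if $i=j$ and $0$
otherwise.
\end{lemma}

\begin{proof}
Let $f=\sum_{n\ge0}f_n$ be a Littlewood--Paley decomposition. The Besov norm of
$f$ is equivalent to $(\sum_na_n^p)^{1/p}$, where
$a_n=2^{n(s-j-1/p)}\norm{f_n}_{L^p}$. By scaling and by the rapid decay of
$\widehat\varphi$, we have for $0<t<1$ and $0\le i\le\floor{s}+1$,
\[
\norm{D^iE_jf_n(\cdot,t)}_{L^p(\R^{m-1})}
\le C\,2^{n(i-j)}(1+2^nt)^{-2}\norm{f_n}_{L^p}.
\]
Hence $\norm{E_jf_n}_{W^{i,p}}\le C2^{n(i-s)}a_n$. For $s\notin\N$, the
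boundedness follows by real interpolation. For $s\in\N$, this controls the
derivatives of order less than $s$. We also have
\[
t^{1/p}\norm{D^sE_jf(\cdot,t)}_{L^p}
\le C\sum_n(2^nt)^{1/p}(1+2^nt)^{-2}a_n,
\]
and Schur's test bounds the right-hand side in $L^p(\mathrm{d}t/t)$. The traces
are given by the moment condition when $f$ is smooth, and by density in
general.
\end{proof}

\section{Traces}

We begin with the averaging argument. Let $T$ be the set given by
Proposition~\ref{propGeometric}, and let $h:M\times(0,\infty)\to[0,\infty)$ be
a Borel function. For $\xi$ in the unit ball $B^d$ and $y\in T$, define
\[
J_\xi(y)=
\iint\limits_{\substack{\abs{z-y}\le2\tau(y)\\ \dist(z,T)\le r\le3\tau(y)}}
\frac{h\bigl(P(z+\tau(z)\xi),r\bigr)}{r^d\,(r+\abs{z-y})^{q+1}}\dif z\dif r.
\]
For $x\in M\setminus\Gamma$, define also
\[
H(x)=\int_0^\infty\frac{h(x,r)}{r^{q+1}}\dif r
\qquad\text{and}\qquad
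H^*(x)=\fint_{\sB_x}H\circ P.
\]

\begin{lemma}\label{lemAverage}
For every $x\in M\setminus\Gamma$ and every $y\in T$ with
$\abs{y-x}\le4\tau(x)$,
\[
\int_{B^d}J_\xi(y)\dif\xi\le CH^*(x).
\]
Moreover, $\int_MH^*\le C\int_MH$.
\end{lemma}

\begin{proof}
In the domain of integration of $J_\xi(y)$ we have $\abs{z-x}\le7\tau(x)$ and
$r\le4\tau(x)$. In particular, $B(z,\tau(z))$ is contained in $\sB_x$ and has a
comparable radius, so that
\[
\int_{B^d}h\bigl(P(z+\tau(z)\xi),r\bigr)\dif\xi
\le C\fint_{\sB_x}h(P(w),r)\dif w.
\]
Furthermore, $z$ is within distance $r$ of one of the subspaces of
Proposition~\ref{propGeometric}~$(i)$. If $Y$ is such a subspace, of dimension
$n$, then $n\le\ell<q+1$ and
\[
\int_{\{\dist(z,Y)\le r\}}\frac{\dif z}{r^d(r+\abs{z-y})^{q+1}}
\le\frac{C}{r^n}\int_{\R^n}\frac{\dif w}{(r+\abs{w})^{q+1}}
\le\frac{C}{r^{q+1}}.
\]
Multiplying these two estimates and integrating with respect to $r$, we get the
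first assertion.

By \eqref{eqCoarea}, $H^*(x)\le C\tau(x)^{-m}\int_{P(\sB_x)}H$. If
$x'\in P(\sB_x)$, then $\tau(x')$ is comparable to $\tau(x)$ and
$\abs{x-x'}\le C\tau(x')$. The second assertion now follows from Tonelli's
theorem.
\end{proof}

The necessity of our criterion comes from Hardy's inequality.

\begin{lemma}\label{lemNecessary}
If $v\in W^{s,p}(M;\R^\nu)$ satisfies $\abs{v}\le K$ and its trace $u$ has
values in $N$, then $\cG_q(v,u)\le C\norm{v}_{W^{s,p}}^p$, where $C$ also
depends on $K$.
\end{lemma}

\begin{proof}
Fix $0<s'<\min\{s,1\}$ and $p'=q/s'$. By Chebyshev's inequality, the first term
of $\cG_q(v,u)$ is at most $C\norm{v}_{W^{s',p'}}^{p'}$. Since $s'p'>1$, the
fractional Hardy inequality \cite[Theorem~1.4.4.4]{Grisvard} gives, for almost
every $y\in\Gamma$,
\[
\int_0^1\frac{\abs{v(y,t)-u(y)}^{p'}}{t^q}\dif t
\le C\norm{v(y,\cdot)}_{W^{s',p'}(0,1)}^{p'}.
\]
By \eqref{eqSlice}, the second term obeys the same bound as the first. We
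conclude with \eqref{eqGN}.
\end{proof}

The following proposition corrects a linear extension so that it takes its
values in $N$. It serves for both of our problems.

\begin{proposition}\label{propCorrection}
Let $V\in W^{s,p}(M;\R^\nu)$ be smooth in $M\setminus\Gamma$, with
\begin{equation}\label{eqTame}
\abs{D^iV}\le K\tau^{-i}\qquad\text{for }0\le i\le\floor{s}+1.
\end{equation}
Assume that $u=\tr V$ has values in $N$ and that $\cG_q(u)<\infty$. Then there
exists $U\in W^{s,p}(M;N)$ with the same Dirichlet data as
$\overline\Pi\circ V$ and such that
\[
\norm{U}_{W^{s,p}}^p\le C\bigl(1+\norm{V}_{W^{s,p}}^p+\cG_q(u)\bigr),
\]
where $C$ also depends on $K$.
\end{proposition}

\begin{proof}
Write $\cE=1+\norm{V}_{W^{s,p}}^p+\cG_q(u)$. Choose a Borel map $W:M\to N$ with
$\cG_q(W,u)\le\cG_q(u)+1$, and let
\[
A=\{\abs{W-V}>2\delta\}.
\]
At a point $(y,t)\in A$ of the collar, one of $W(y,t)$ and $V(y,t)$ is at
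distance more than $\delta$ from $u(y)$. Outside the collar, $\tau$ is bounded
from below. By Lemma~\ref{lemNecessary} applied to $V$,
\begin{equation}\label{eqA}
\int_A\tau^{-q}\le C\cE.
\end{equation}
The main step is to regularize $W$.

\begin{Claim}
There exist a $C$-Lipschitz function $\omega$ on $M$ and a smooth map
$\widetilde W:\{\omega>0\}\to N$ such that $0\le\omega\le\tau$, $\omega>0$
almost everywhere,
\begin{equation}\label{eqClaimDerivatives}
\abs{D^i\widetilde W}\le C\omega^{-i}\qquad\text{for }0\le i\le\floor{s}+1,
\end{equation}
and the set $S=A\cup\{\abs{\widetilde W-W}>7\delta\}$ satisfies
\begin{equation}\label{eqClaimIntegral}
\int_S\omega^{-q}\le C\cE.
\end{equation}
\end{Claim}

\begin{proof}[Proof of the claim]
For $x\in M$, let $\Delta_x=\{x'\in M:\abs{W(x')-W(x)}>\delta\}$. We use
Lemma~\ref{lemAverage} with
\[
h(x,r)=r^{-m}\,\cH^m\bigl(\Delta_x\cap\overline B(x,\Lambda r)\bigr).
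\]
By Tonelli's theorem,
\begin{equation}\label{eqH}
H(x)=\frac{\Lambda^{m+q}}{m+q}\int_{\Delta_x}\frac{\dif x'}{\abs{x-x'}^{m+q}},
\end{equation}
and so $\int_M(H+H^*)\le C\cE$. Since $W$ is bounded, \eqref{eqCoarea} implies
that for every $x_0\in M$ and every ball $B(w,r)$ contained in some $\sB_x$,
\begin{equation}\label{eqMean}
\biggl\lvert\fint_{B(w,r)}W\circ P-W(x_0)\biggr\rvert
\le\delta+\frac{C}{r^m}\,\cH^m\bigl(\Delta_{x_0}\cap P(B(w,r))\bigr).
\end{equation}

\emph{Step 1: choice of the skeleton.} Let $\gamma$ and $\Phi$ be given by
Proposition~\ref{propGeometric} for $f=H+H^*+\mathbf 1_A\tau^{-q}$. By
Lemma~\ref{lemAverage},
\[
\int_{B^d}\int_M\gamma^{-q}\,(J_\xi\circ\Phi)\dif x\dif\xi
\le C\int_M\gamma^{-q}H^*.
\]
In view of \eqref{eqA} and Proposition~\ref{propGeometric}~$(iv)$, we can fix
$\xi\in B^d$ such that
\begin{equation}\label{eqChoice}
\int_M\gamma^{-q}\bigl(J_\xi\circ\Phi+H+\mathbf 1_A\tau^{-q}\bigr)\le C\cE.
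\end{equation}

\emph{Step 2: choice of the radius.} Let
\[
F(z,r)=\fint_{B(z+\tau(z)\xi,\,r)}W\circ P.
\]
This is defined whenever $\abs{z-x}<20\tau(x)$ and $0<r<20\tau(x)$ for some
$x\in M\setminus\Gamma$, since the ball is then contained in $\sB_x$. As $W$ is
bounded, $F$ is locally Lipschitz and $\abs{DF(z,r)}\le C/r$. Set
\[
\cB=\bigl\{(y,r):y\in T,\ 0<r\le\tau(y),\ \dist(F(y,r),N)>3\delta\bigr\}.
\]
We fix $\kappa\le1/20$, depending only on the constant in the bound for $DF$
and on $\delta$, such that $\dist(F,N)>2\delta$ on $\cB^*$.

Let $(z,r)\in\cB^*$ and $w=z+\tau(z)\xi$. Then $\dist(z,T)\le r$. Moreover,
\eqref{eqMean} with $x_0=P(w)$ gives $2\delta<\delta+Ch(P(w),r)$, so that
$1\le Ch(P(w),r)$. Proposition~\ref{propRadius} therefore provides a
$1$-Lipschitz function $0\le\rho\le\tau$ on $T$, whose graph avoids $\cB$, and
such that
\begin{equation}\label{eqRho}
\rho^{-q}\le\tau^{-q}+CJ_\xi\qquad\text{on }T.
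\end{equation}

Define
\[
\omega=\tfrac12\,\gamma\cdot(\rho\circ\Phi)\quad\text{in }\{\gamma>0\},
\]
and $\omega=0$ in the rest of $M$. Since $\omega\le\gamma\tau$ in
$M\setminus\Gamma$, the function $\omega$ is continuous on $M$. In
$\{\gamma>0\}$ it is locally Lipschitz, and
Proposition~\ref{propGeometric}~$(iii)$ gives
$\abs{D\omega}\le\tau\abs{D\gamma}+\gamma\abs{D\Phi}\le C$. Thus $\omega$ is
$C$-Lipschitz on $M$. It is positive almost everywhere by \eqref{eqChoice} and
\eqref{eqRho}. In $\{\omega>0\}$, the map
\[
g=F(\Phi,\rho\circ\Phi)
\]
is locally Lipschitz and satisfies
\begin{equation}\label{eqg}
\dist(g,N)\le3\delta\qquad\text{and}\qquad
\abs{Dg}\le C\frac{\abs{D\Phi}}{\rho\circ\Phi}\le\frac C\omega.
\end{equation}

\emph{Step 3: the exceptional set.} Let $x$ be a point of
$S'=A\cup\{\abs{g-W}>2\delta\}$ such that $\omega(x)>0$, and let $y=\Phi(x)$.
If $\rho(y)\le\tau(y)/2$, then the term $\tau(y)^{-q}$ in \eqref{eqRho} can be
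absorbed by the left-hand side, and $\rho(y)^{-q}\le CJ_\xi(y)$.

If $\rho(y)>\tau(y)/2$, then $\rho(y)^{-q}\le C\tau(x)^{-q}$. In this case
$g(x)$ is the average of $W\circ P$ on a ball contained in $\sB_x$, of radius
at least $\tau(x)/4$. By \eqref{eqMean} with $x_0=x$ and by \eqref{eqH},
\[
\abs{g(x)-W(x)}\le\delta+C\tau(x)^qH(x).
\]
Since $x\in S'$, either $x\in A$ or $\tau(x)^{-q}\le CH(x)$.

Both cases together give
\begin{equation}\label{eqSprime}
\omega^{-q}\le C\gamma^{-q}\bigl(J_\xi\circ\Phi+H+\mathbf 1_A\tau^{-q}\bigr)
\qquad\text{almost everywhere in }S'.
\end{equation}

\emph{Step 4: smoothing.} As $\omega$ is $C$-Lipschitz, for every small
$\kappa'>0$ the set $\{\omega>0\}$ carries a smooth Whitney partition of unity
$(\psi_n)$ adapted to $\kappa'\omega$; see \cite[Theorem~1.4.10]{Hormander}.
This means that $\psi_n$ is supported in a ball $B(z_n,\kappa'\omega(z_n))$,
that these balls have bounded overlap, and that
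$\abs{D^i\psi_n}\le C(\kappa'\omega)^{-i}$ for $i\le\floor{s}+1$. By
\eqref{eqg}, we can fix $\kappa'$, independently of $W$, such that
\[
\widetilde g=\sum_n\psi_n\,g(z_n)
\]
satisfies $\abs{\widetilde g-g}\le\delta$. Then
$\dist(\widetilde g,N)\le4\delta$, and the map
$\widetilde W=\Pi\circ\widetilde g$ satisfies \eqref{eqClaimDerivatives}. Since
$\abs{\widetilde W-g}\le5\delta$, we have $S\subset S'$. Estimate
\eqref{eqClaimIntegral} follows from \eqref{eqSprime} and \eqref{eqChoice}.
\end{proof}

It remains to glue $\widetilde W$ to $V$. Take a smooth function
$\chi:\R^\nu\to[0,1]$ that equals $1$ on $B^\nu_{10\delta}$ and is supported in
$B^\nu_{20\delta}$. In $\{\omega>0\}$, define
\[
U=\Pi\bigl(\widetilde W+\chi(V-\widetilde W)\,(V-\widetilde W)\bigr)
\qquad\text{and}\qquad R=U-\overline\Pi\circ V.
\]
The argument of $\Pi$ is within distance $20\delta$ of $\widetilde W\in N$.
Hence $U$ is defined almost everywhere in $M$ and has values in $N$.

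At a point of $\{\omega>0\}\setminus S$ we have
$\abs{V-\widetilde W}\le9\delta$, so that $R$ vanishes in a neighborhood of
this point. By \eqref{eqTame}, \eqref{eqClaimDerivatives} and the inequality
$\omega\le\tau$, the chain rule yields
\[
\abs{D^iR}\le C\omega^{-i}\mathbf 1_S\qquad\text{for }0\le i\le\floor{s}+1.
\]
We set $R=0$ where $\omega=0$, and we extend $R$ and $\omega$ by zero across
$\Gamma$. The function $\omega$ remains Lipschitz, because it vanishes on
$\Gamma$. We apply Lemma~\ref{lemWeighted} in finitely many coordinate balls
covering the double of $M$, or in $B^{m-1}\times(-1,1)$ if $M$ is the cylinder.
By \eqref{eqClaimIntegral}, the extended map satisfies
\[
\norm{R}_{W^{s,p}}^p\le C\int_S\omega^{-q}\le C\cE.
\]
Since it vanishes on one side of $\Gamma$, its Dirichlet data are zero. The
conclusion for $U=\overline\Pi\circ V+R$ now follows from
\eqref{eqComposition}.
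\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTrace}]
If $U\in W^{s,p}(M;N)$ has trace $u$, then the linear trace theorem and
Lemma~\ref{lemNecessary} give
\[
\norm{u}_{B^{s-1/p}_{p,p}}^p+\cG_q(u)\le C\norm{U}_{W^{s,p}}^p.
\]

Conversely, assume that $\cG_q(u)<\infty$. With a partition of unity on
$\Gamma$, we write $u$ as a finite sum of bounded maps compactly supported in
charts. For the cylinder, we instead extend $u$ to a compactly supported map on
$\R^{m-1}$ by a higher order reflection, which is a bounded operation on the
Besov and Lebesgue spaces involved. We apply $E_0$ to each piece, multiply by a
cutoff function of $y$ equal to $1$ on the support of that piece, and add the
results. By Lemma~\ref{lemLinear}, the resulting map $V$ has trace $u$ and
$\norm{V}_{W^{s,p}}\le C\norm{u}_{B^{s-1/p}_{p,p}}$. As $u$ is bounded,
differentiation of the kernel gives \eqref{eqTame} with $K\le C$. Since
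$\overline\Pi\circ V$ also has trace $u$, Proposition~\ref{propCorrection}
provides the extension and its estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOrder}]
If $u$ has an extension in $W^{s',p'}(M;N)$, then $\cG_{sp}(u)<\infty$ by
Lemma~\ref{lemNecessary} for the exponents $s'$ and $p'$.
Theorem~\ref{thmTrace} gives an extension in $W^{s,p}(M;N)$. For $s\ge1$, we
also have $W^{s,p}(M;N)\subset W^{1,sp}(M;N)$ by \eqref{eqGN}, and the identity
follows.
\end{proof}

\section{Dirichlet data}

Theorem~\ref{thmDirichlet} has the following quantitative form.

\begin{theorem}\label{thmDirichletBis}
The Dirichlet datum of a map in $W^{s,p}(M;N)$ is compatible. Given a
compatible family $(u_0,\dots,u_k)$, let
\[
\cE=1+\sum_{j=0}^k\norm{u_j}_{X_j}^p
+\sum_{j=1}^k\int_\Gamma\abs{u_j}^{(q-1)/j}+\cG_q(u_0).
\]
\begin{enumerate}[$(i)$]
\item Every $U\in W^{s,p}(M;N)$ with this datum satisfies
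$\cE\le C(1+\norm{U}_{W^{s,p}}^p)$.
\item If $\cE<\infty$, then there exists $U\in W^{s,p}(M;N)$ with this datum
such that $\norm{U}_{W^{s,p}}^p\le C\cE$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U\in W^{s,p}(M;N)$. For almost every $y\in\Gamma$, the map $c=U(y,\cdot)$
is a $C^k$ curve in $N$, so the datum of $U$ is compatible. Scaling the
imbedding $W^{s,p}(0,1)\subset C^k([0,1])$, we have for $1\le j\le k$ and
$0<\lambda\le1$,
\[
\lambda^j\abs{c^{(j)}(0)}\le
C\bigl(\norm{c}_{L^\infty}+\lambda^{s-1/p}\norm{c}_{W^{s,p}(0,1)}\bigr).
\]
The choice $\lambda^{q-1}=(1+\norm{c}_{W^{s,p}(0,1)}^p)^{-1}$ makes the
right-hand side bounded, whence
\[
\abs{u_j(y)}^{(q-1)/j}\le C\bigl(1+\norm{U(y,\cdot)}_{W^{s,p}(0,1)}^p\bigr).
\]
We integrate over $\Gamma$ and use \eqref{eqSlice}. Together with the linear
trace theorem and Lemma~\ref{lemNecessary}, this proves $(i)$.

For $(ii)$, it suffices to find a map $V$, smooth in $M\setminus\Gamma$, that
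has Dirichlet datum $(u_0,\dots,u_k)$ and satisfies
$\norm{V}_{W^{s,p}}^p\le C\cE$ and \eqref{eqTame} with $K\le C$. Indeed, for
almost every $y$, the curve $V(y,\cdot)$ then has the same $k$-jet at $0$ as a
curve $c$ in $N$. Since $\overline\Pi\circ c=c$, the map $\overline\Pi\circ V$
has the same Dirichlet datum as $V$, and Proposition~\ref{propCorrection}
applies.

We localize as in the proof of Theorem~\ref{thmTrace} and treat each $j$
separately. Given a compactly supported piece $f$ of $u_j$ on $\R^{m-1}$, we
need a smooth map $V_j$ on $\R^{m-1}\times(0,1)$, vanishing near $t=1$, whose
$j$-th normal trace is $f$ and whose other traces vanish, and such that
\begin{equation}\label{eqVj}
\norm{V_j}_{W^{s,p}}^p\le C\cE
\qquad\text{and}\qquad
\abs{D^iV_j}\le Ct^{-i}\quad\text{for }0\le i\le\floor{s}+1.
\end{equation}
For $j=0$, we take $V_0=E_0f$.

Assume that $1\le j<s-1/p$, that is, $j\ge1$ and $jp<q-1$. The map $E_jf$ may
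be unbounded, and we cut it off before it becomes large. Let
\[
a(y,t)=t^j\int_{\R^{m-1}}
\frac{t\,\abs{f(y')}}{(t^2+\abs{y-y'}^2)^{m/2}}\dif y'.
\]
The derivatives of order $i$ of the Poisson kernel, and those of $\varphi_t$,
are bounded by $Ct^{-i}$ times the Poisson kernel. Hence, for $0<t<1$,
\begin{equation}\label{eqPoisson}
\abs{D^ia}+\abs{D^iE_jf}\le Ct^{-i}a.
\end{equation}
We also have $a(y,t)\le C_0t^j\cM f(y)$, where $\cM$ is the Hardy--Littlewood
maximal operator. Take a smooth function $\eta$ with $\eta=1$ on $[0,1]$ and
$\eta=0$ on $[2,\infty)$, and let
\[
V_j=\eta(a)\,E_jf\qquad\text{and}\qquad R=E_jf-V_j.
\]
By \eqref{eqPoisson}, $V_j$ satisfies the pointwise bounds in \eqref{eqVj}, and
$\abs{D^iR}\le Ct^{-i}a\,\mathbf 1_{\{a\ge1\}}$. Since $jp-q<-1$,
\[
\int_0^1\frac{a^p\,\mathbf 1_{\{a\ge1\}}}{t^q}\dif t
\le C(\cM f)^p\int_{(C_0\cM f)^{-1/j}}^\infty t^{jp-q}\dif t
\le C(\cM f)^{(q-1)/j}.
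\]
We extend $R$ by zero to $t\le0$ and apply Lemma~\ref{lemWeighted} in
$\R^{m-1}\times(-1,1)$ with $\omega=t^+$. As $(q-1)/j>1$, the maximal theorem
gives
\[
\norm{R}_{W^{s,p}}^p\le C\int_{\R^{m-1}}\abs{f}^{(q-1)/j},
\]
and the Dirichlet data of $R$ vanish. By Lemma~\ref{lemLinear}, the map
$V_j=E_jf-R$ has the required properties.

The remaining case is $p=1$ and $j=s-1\ge1$. Here we adapt Gagliardo's
construction \cite{Gagliardo} for $L^1$ traces. Write $f=\sum_nf_n$ in $L^1$,
with $f_n\in C_c^\infty$ and $\sum_n\norm{f_n}_{L^1}\le2\norm{f}_{L^1}$. Given
$0<\varepsilon_n\le2^{-n}$, let
\[
v_n(y,t)=\zeta(t/\varepsilon_n)\frac{t^j}{j!}f_n(y).
\]
The $j$-th normal trace of $v_n$ is $f_n$ and its other traces vanish. For
derivatives of order at most $s+1$,
\[
\norm{\partial_t^i\partial_y^\beta v_n}_{L^1}
\le C\varepsilon_n^{s-i}\norm{\partial^\beta f_n}_{L^1}
\qquad\text{and}\qquad
t^i\abs{D^iv_n}\le C\varepsilon_n^j\norm{f_n}_{C^i}.
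\]
We choose $\varepsilon_n$ so small that
$\norm{v_n}_{W^{s,1}}\le C\norm{f_n}_{L^1}$ and $t^i\abs{D^iv_n}\le2^{-n}$ for
$0\le i\le s+1$. The series $V_j=\sum_nv_n$ converges in $W^{s,1}$, is locally
finite in $\{t>0\}$ and satisfies \eqref{eqVj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDirichlet}]
Since $k\ge1$, we have $s>1$. By Theorems~\ref{thmTrace} and~\ref{thmOrder}, a
map $u_0\in X_0$ with values in $N$ satisfies $\cG_q(u_0)<\infty$ if and only
if it is the trace of a map in $W^{1,q}(M;N)$. The statement is thus contained
in Theorem~\ref{thmDirichletBis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAnswer}]
Here $s=2$, $k=1$ and $q=2p$. Let $(u_0,u_1)$ be compatible. The map $u_0$ has
a bounded extension in $W^{2,p}(M;\R^\nu)$, which belongs to $W^{1,q}$ by
\eqref{eqGN}. Hence $u_0\in W^{1-1/q,q}(\Gamma;N)$.

Assume that $2p\ge m$, or that $p=1$ and $N$ is simply connected. Condition
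$(iii)$ of Theorem~\ref{thmDirichlet} holds by Theorem~\ref{thmKnown}.
Condition $(ii)$ reads $u_1\in L^{2p-1}$. For $p=1$, this is part of the
assumption. For $p>1$, it follows from the Sobolev imbedding
\begin{equation}\label{eqSobolev}
W^{1-1/p,p}(B^{m-1})\subset L^{2p-1}(B^{m-1}),
\end{equation}
which holds if and only if
$1-\frac1p\ge(m-1)\bigl(\frac1p-\frac1{2p-1}\bigr)$, that is, if and only if
$2p\ge m$. The pair $(u_0,u_1)$ is therefore attained.

If $2<2p<m$, then \eqref{eqSobolev} fails, and there is a real valued function
$w\in W^{1-1/p,p}\setminus L^{2p-1}$. Given $b\in N$ and
$e\in T_bN\setminus\{0\}$, the pair $(b,we)$ is compatible and violates
condition $(ii)$.

Finally, assume that $p=1$, $m\ge3$ and $N$ is not simply connected. Let
$f:\mathbb S^1\to N$ be a smooth noncontractible loop, and let
$u_0(y)=f(y'/\abs{y'})$ with $y'=(y_1,y_2)$. Lemma~\ref{lemWeighted} in
dimension $m-1$, with $\omega=\abs{y'}$, shows that
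$u_0\in W^{3/2,1}(\Gamma)\subset B^1_{1,1}(\Gamma)$. The pair $(u_0,0)$ is
compatible, and it violates condition $(iii)$ by Theorem~\ref{thmKnown}.
\end{proof}

\end{document}
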